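\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{booktabs}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{An exact rotating two-charge Einstein--Maxwell--Maxwell--dilaton black hole\\ and the range of validity of the two-horizon relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an exact rotating black hole with two independent electric charges and a nonconstant dilaton in four-dimensional Einstein--Maxwell--Maxwell--dilaton theory with couplings $a_1=-a_2=\sqrt3$. It is not a constant-coefficient embedding of a one-field solution. It interpolates between the Kaluza--Klein and Kerr--Newman black holes and reduces to the $A_2$ Toda black hole at zero spin. We obtain its single-valued mass function and prove the first law and the quadratic long-range-force relation on both horizons. For arbitrary couplings and four independent charges, we compute the mass through sixth order in the charges, exactly in the spin. The quadratic relation generically fails at this order. When $a_1^2-3$ and $a_2^2-3$ do not have opposite signs, it holds only along the charge directions of the Kerr--Newman embeddings, the Rasheed--Larsen embeddings, and the new family.
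\end{abstract}

\maketitle

\section{Introduction}

The laws of black-hole mechanics relate the area, surface gravity, and angular velocity of a horizon to charges measured at infinity \cite{BCH,Smarr}. Massless scalars add their boundary values and scalar charges to these relations \cite{GKK}. For static black holes of Einstein--Maxwell--Maxwell--dilaton (EMMD) theory there is one further identity. The parameter $\mu_{\rm LR}$, which measures the long-range force between two identical black holes, equals $2TS$ for all couplings. This allows the thermodynamics to be found without the metric \cite{YLL,WL}.

Much less is known with rotation. With one Maxwell field, closed-form solutions are available at zero coupling and at the Kaluza--Klein (KK) coupling \cite{Rasheed,Larsen}. Other couplings have been treated at slow rotation \cite{HH}, at small charge \cite{Casadio}, and numerically \cite{Herdeiro}. For two fields, Huang and Chen \cite{HC} classified the constant-coefficient embeddings of one-field seeds and gave the thermodynamics of four resulting families. On each they verified
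\begin{equation}
 \mu_{\rm LR}^2=(2T_\pm S_\pm)^2+\left(\frac{S_\pm\Omega_\pm}{\pi}\right)^2 .
 \label{eq:relation}
\end{equation}

Two questions remain. First, every geometry in Ref.~\cite{HC} is a one-field geometry, and none carries two independent electric charges when $a_1\ne a_2$. In particular, the general static two-charge black hole at $a_1=-a_2=\sqrt3$, known as the $A_2$ Toda black hole \cite{GW,LY,LWWZ}, has no rotating counterpart there. Its equivalence to the KK dyon is lost once the dyon rotates. Second, four examples do not decide whether Eq.~\eqref{eq:relation} is a law of the theory, as its static limit is.

We rely on several known ideas. The $SL(3,\mathbb R)$ description of stationary KK fields is due to Maison \cite{Maison}. Placing the Kerr solution in an $SL(2,\mathbb R)$ subgroup of a larger sigma model is standard \cite{BMG,Rasheed}. Rotating multicharge black holes are known in supergravities with additional dilatons and axions \cite{CY,CC}, where Eq.~\eqref{eq:relation} and the associated sign relations were found \cite{CC,CGLP}. Our new ingredient is that the stationary EMMD equations at $a_1=-a_2=\sqrt3$ follow from an $SL(3,\mathbb C)$ sigma model whenever one component of its current vanishes. Kerr can be embedded so that this component vanishes identically.

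The first result is the exact solution \eqref{eq:metric}--\eqref{eq:fields}, which we call the rotating Toda black hole. To our knowledge it is new. We give its thermodynamics over the full range of spin and charge, including the extremal boundary and the inner horizon. Table~\ref{tab:families} compares it with the known families.

The second result concerns all couplings and all four charges. We determine the mass through sixth order in the charges at every nonextremal spin, and find the leading violation of Eq.~\eqref{eq:relation} in closed form. Together with an eighth-order calculation at the KK coupling, this shows that Table~\ref{tab:families} contains, up to duality, every charge direction along which the relation holds, provided $(a_1^2-3)(a_2^2-3)\ge0$. For the other couplings, one cone of charges remains undecided.

Section~\ref{sec:theory} fixes conventions and Sec.~\ref{sec:construction} constructs the solution. Sections~\ref{sec:thermo} and \ref{sec:two} treat its thermodynamics and its two horizons. Section~\ref{sec:general} treats arbitrary couplings. The appendices contain the regularity proof and two perturbative calculations. Signature, units, and charge normalizations are those of Ref.~\cite{HC}.

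\begin{table}[t]
\caption{Exact rotating EMMD families. The charge invariants $X$ and $Z$ are defined in Eq.~\eqref{eq:invariants}. The first row includes the zero-coupling and balanced embeddings.}
\label{tab:families}
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Family & $(a_1,a_2)$ & Charge constraint & $S_+S_-/4\pi^2$ & Source\\
\midrule
Kerr--Newman & any admitting $Z=0$ & $Z=0$ & $J^2+X^2/4$ & \cite{HC}\\
Equal-coupling KK & $(-\sqrt3,-\sqrt3)$ & $P_1=P_2=0$ & $J^2$ & \cite{HC}\\
Rasheed--Larsen & $(\sqrt3,-\sqrt3)$ & $Q_1Q_2+P_1P_2=0$ & $|J^2-16(Q_1P_1-Q_2P_2)^2|$ & \cite{HC}\\
Rotating Toda & $(\sqrt3,-\sqrt3)$ & $Q_1P_1-Q_2P_2=0$ & $J^2+16(Q_1Q_2+P_1P_2)^2$ & this work\\
\bottomrule
\end{tabular}
\end{table}

\section{Theory and thermodynamic conventions}
\label{sec:theory}

\subsection{Action, charges, and first law}

The action and the charges are
\begin{gather}
 I=\frac1{16\pi}\int\dd^4x\sqrt{-g}\Big[R-\frac12(\partial\phi)^2-\frac14\sum_{i=1}^2\e^{a_i\phi}F_i^2\Big],
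 \label{eq:action}\\
 \phi=\phi_0+\frac{2\Sigma}r+\cdots,\qquad
 Q_i=\frac1{16\pi}\oint\e^{a_i\phi}\star F_i,\qquad
 P_i=\frac1{16\pi}\oint F_i .
\end{gather}
The first law, Smarr relation, and scalar-shift identity read
\begin{gather}
 \dd M=T\dd S+\Omega\,\dd J+\sum_i(\Phi_i\dd Q_i+\Psi_i\dd P_i)-\tfrac12\Sigma\,\dd\phi_0,
 \label{eq:firstlaw}\\
 M=2TS+2\Omega J+\sum_i(\Phi_iQ_i+\Psi_iP_i),\qquad
 \Sigma=\sum_ia_i(\Phi_iQ_i-\Psi_iP_i).
 \label{eq:smarr}
\end{gather}
The shift $\phi\to\phi+c$, $A_i\to\e^{-a_ic/2}A_i$ preserves the metric and the complex charges
\begin{equation}
 z_i=2\big(\e^{-a_i\phi_0/2}Q_i+\ii\,\e^{a_i\phi_0/2}P_i\big).
\end{equation}
We therefore set $\phi_0=0$ except when varying it. Three quadratic invariants will be needed:
\begin{equation}
 X=\sum_i|z_i|^2,\qquad Y=\sum_i(a_i^2-3)|z_i|^2,\qquad
 Z=Z_R+\ii Z_I=\sum_ia_iz_i^2 .
 \label{eq:invariants}
\end{equation}
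Dualizing one field, $F_i\to\e^{a_i\phi}\star F_i$, sends $(a_i,z_i)$ to $(-a_i,\ii z_i)$ and preserves all three. At $a_1=-a_2=\sqrt3$,
\begin{equation}
 Z_I^2=192(Q_1P_1-Q_2P_2)^2,\qquad
 3X^2-|Z|^2=192(Q_1Q_2+P_1P_2)^2 .
 \label{eq:cones}
\end{equation}
The long-range-force parameter, and the defect of Eq.~\eqref{eq:relation} on the outer horizon, are
\begin{equation}
 \mu_{\rm LR}^2=M^2+\Sigma^2-X,\qquad
 \mathcal D=\mu_{\rm LR}^2-(2TS)^2-(S\Omega/\pi)^2 .
\end{equation}

\subsection{Stationary field equations}

Write a stationary configuration as
\begin{equation}
 \dd s^2=-\e^{2U}(\dd t+\omega)^2+\e^{-2U}h,\qquad
 A_i=\chi_i(\dd t+\omega)+\mathcal A_i .
 \label{eq:stationary}
\end{equation}
The equations of $\mathcal A_i$ and $\omega$ are solved locally by scalars $\psi_i$ and $\nu$:
\begin{equation}
 \e^{2U+a_i\phi}(\dd\mathcal A_i+\chi_i\dd\omega)=\star_h\dd\psi_i,\qquad
 \e^{4U}\dd\omega=\star_h\Theta,\qquad
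 \Theta=\dd\nu+\sum_i\chi_i\dd\psi_i .
 \label{eq:dual}
\end{equation}
By the standard reduction \cite{BMG}, the remaining equations and the integrability conditions of Eq.~\eqref{eq:dual} are the Euler--Lagrange equations of
\begin{equation}
 \mathcal L_3=R(h)-2|\dd U|^2-\tfrac12|\dd\phi|^2-\tfrac12\e^{-4U}|\Theta|^2
 +\tfrac12\e^{-2U}\sum_i\big(\e^{a_i\phi}|\dd\chi_i|^2+\e^{-a_i\phi}|\dd\psi_i|^2\big).
 \label{eq:L3}
\end{equation}

\section{Construction of the rotating two-charge solution}
\label{sec:construction}

In Secs.~\ref{sec:construction}--\ref{sec:two} we take $a_1=-a_2=\sqrt3$.

\subsection{A complex sigma model}

At these couplings $\chi_1$ and $\psi_2$ have the same dilaton weight, as do $\chi_2$ and $\psi_1$. Combine them into $\alpha=\chi_1-\ii\psi_2$ and $\beta=\chi_2+\ii\psi_1$. Introduce a complex scalar $\gamma$ with $\im\gamma=\nu+\chi_1\psi_1$, whose real part is an auxiliary field. Define the Hermitian matrix
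\begin{equation}
 \mathcal G=\mathcal V^\dagger D\mathcal V,\qquad
 \mathcal V=\begin{pmatrix}1&\alpha&\gamma\\0&1&\beta\\0&0&1\end{pmatrix},\qquad
 D=\operatorname{diag}\big(\e^{-2U+\phi/\sqrt3},\,-\e^{-2\phi/\sqrt3},\,\e^{2U+\phi/\sqrt3}\big),
 \label{eq:gauss}
\end{equation}
and the current $\mathcal J=\mathcal G^{-1}\dd\mathcal G$.

\begin{proposition}[Reduction from $SL(3,\mathbb C)$]
\label{prop:lift}
Suppose that
\begin{equation}
 \dd\star_h\mathcal J=0,\qquad R_{jl}(h)=\tfrac14\tr(\mathcal J_j\mathcal J_l),\qquad \re\mathcal J_{31}=0 ,
 \label{eq:sigma}
\end{equation}
where $\mathcal J_{31}$ is the lower-left matrix entry. Then $(h,U,\phi,\chi_i,\psi_i,\nu)$ solves the stationary EMMD equations.
\end{proposition}

\noindent\textit{Proof.}
The matrix $N=\dd\mathcal V\,\mathcal V^{-1}$ has nonzero entries $N_{12}=\dd\alpha$, $N_{23}=\dd\beta$, and $N_{13}=\Xi:=\dd\gamma-\beta\,\dd\alpha$. The definitions give $\im\Xi=\Theta$. From
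$\mathcal J=\mathcal V^{-1}(D^{-1}N^\dagger D+D^{-1}\dd D+N)\mathcal V$
we obtain $\mathcal J_{31}=\e^{-4U}\overline\Xi$ and
\begin{equation}
 \tfrac14\tr\mathcal J^2=2|\dd U|^2+\tfrac12|\dd\phi|^2+\tfrac12\e^{-4U}|\Xi|^2
 -\tfrac12\e^{-2U}\big(\e^{\sqrt3\phi}|\dd\alpha|^2+\e^{-\sqrt3\phi}|\dd\beta|^2\big).
\end{equation}
Hence
\begin{equation}
 \mathcal L_3=\big[R(h)-\tfrac14\tr\mathcal J^2\big]+\tfrac12\e^{-4U}|\re\Xi|^2 .
\end{equation}
The first two conditions in Eq.~\eqref{eq:sigma} are the Euler--Lagrange equations of the bracket. The last term is quadratic in $\re\Xi$, so its first variation vanishes under the third condition. \hfill$\square$

\subsection{The exact solution}

Let $k>0$, $b$, $\delta_1$, $\delta_2$ be real constants, and write $s_i=\sinh\delta_i$, $c_i=\cosh\delta_i$, and $\xi=ks_1s_2$. Define
\begin{equation}
 \Delta=r^2-2kr+b^2+\xi^2,\qquad W=\Delta-b^2\sin^2\theta,\qquad
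 H_i=W+2kc_i^2r,\qquad R_i=r+ks_i^2 .
 \label{eq:functions}
\end{equation}

\begin{proposition}[Rotating Toda black hole]
\label{prop:solution}
The following fields solve the EMMD equations with $a_1=-a_2=\sqrt3$:
\begin{gather}
 \dd s^2=-\frac W{\sqrt{H_1H_2}}\Big(\dd t+\frac{2kc_1c_2\,br\sin^2\theta}W\dd\varphi\Big)^2
 +\sqrt{H_1H_2}\Big(\frac{\dd r^2}\Delta+\dd\theta^2+\frac{\Delta\sin^2\theta}W\dd\varphi^2\Big),
 \label{eq:metric}\\
 A_1=-\frac{2ks_1R_2}{H_1}\big(c_1\dd t-bc_2\sin^2\theta\,\dd\varphi\big),\quad
 A_2=-\frac{2ks_2R_1}{H_2}\big(c_2\dd t-bc_1\sin^2\theta\,\dd\varphi\big),\quad
 \phi=\frac{\sqrt3}2\ln\frac{H_1}{H_2}.
 \label{eq:fields}
\end{gather}
For $b^2+\xi^2\le k^2$ they describe an asymptotically flat black hole that is regular on and outside its horizon.
\end{proposition}

\noindent\textit{Proof.}
Put $y=\cos\theta$, $x=r-k$, $u=by$, and $\mu^2=k^2-\xi^2$, so that $W=x^2+u^2-\mu^2$. The fields are analytic in the coordinates and parameters. It therefore suffices to treat $\mu>0$ and large $r$. The three-metric of Eq.~\eqref{eq:metric} is
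\begin{equation}
 h=W\Big(\frac{\dd r^2}\Delta+\dd\theta^2\Big)+\Delta\sin^2\theta\,\dd\varphi^2,\qquad
 \star_h\dd f=\big[(1-y^2)f_y\,\dd r-\Delta f_r\,\dd y\big]\wedge\dd\varphi .
 \label{eq:h}
\end{equation}
This is the three-metric of a Kerr solution with mass $\mu$ and rotation parameter $b$. In terms of Pauli matrices, the Ernst matrix of that solution is
\begin{equation}
 \mathcal G_K=1+\frac{2\mu}W(\mu+x\sigma_3+u\sigma_1).
\end{equation}
The vacuum equations state that $(h,\mathcal G_K)$ obeys the first two conditions of Eq.~\eqref{eq:sigma} \cite{Ernst,BMG}.

\emph{Step 1: embedding Kerr.} Let $\eta=\operatorname{diag}(1,-1,1)$ and
\begin{equation}
 C=k\begin{pmatrix}c_1^2&-s_1c_1&0\\ s_1c_1&c_2^2-c_1^2&-s_2c_2\\0&s_2c_2&-c_2^2\end{pmatrix},\qquad
 B=\ii k\begin{pmatrix}0&c_1s_2&-c_1c_2\\ c_1s_2&0&-s_1c_2\\ c_1c_2&-s_1c_2&0\end{pmatrix}.
\end{equation}
Both $\eta C$ and $\eta B$ are Hermitian. Multiplication gives $CB=-BC$, $(CB)_{31}=-\ii k^2c_1c_2$, and
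\begin{equation}
 B^2=C^2=k^2\begin{pmatrix}c_1^2&-s_1c_1c_2^2&s_1c_1s_2c_2\\
 s_1c_1c_2^2&c_1^2+c_2^2-2c_1^2c_2^2&c_1^2s_2c_2\\
 s_1c_1s_2c_2&-c_1^2s_2c_2&c_2^2\end{pmatrix}.
\end{equation}
Since $\tr C=\det C=0$ and $\tr C^2=2\mu^2$, the eigenvalues of $C$ are $\mu,-\mu,0$. There is thus a constant basis in which $C=\mu\sigma_3\oplus0$ and $B=\mu\sigma_1\oplus0$. With $V=xC+uB$, set
\begin{equation}
 \mathcal G=\eta\Big[1+\frac2W(C^2+V)\Big],\qquad
 \mathcal G^{-1}=\Big[1+\frac2W(C^2-V)\Big]\eta .
 \label{eq:G}
\end{equation}
This matrix is Hermitian, and $\eta\mathcal G$ is conjugate to $\mathcal G_K\oplus1$ by a constant matrix. It has determinant $-1$ and inherits the first two conditions of Eq.~\eqref{eq:sigma}.

\emph{Step 2: the constraint.} On the range of $C$ we have $V^2=\mu^2(W+\mu^2)$ and $\eta\mathcal G=(V+\mu^2)(V-\mu^2)^{-1}$. Differentiation gives
\begin{equation}
 \mathcal J=\frac2{W^2}\big[(W+2\mu^2)\,\dd V-V\dd W-2(x\,\dd u-u\,\dd x)\,CB\big].
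\end{equation}
The $31$ entries of $C$, $B$, and $CB$ are $0$, $\ii kc_1c_2$, and $-\ii k^2c_1c_2$. Hence $\re\mathcal J_{31}=0$, and
\begin{equation}
 \e^{-4U}\Theta=-\im\mathcal J_{31}
 =\frac{2kc_1c_2b}{W^2}\big[2ry\,\dd r-(r^2-u^2-\xi^2)\,\dd y\big].
 \label{eq:Theta}
\end{equation}

\emph{Step 3: the scalars.} Equation~\eqref{eq:G} gives $\mathcal G_{11}=H_1/W$ and $(\mathcal G^{-1})_{33}=H_2/W$. Both are positive, so $\mathcal G$ has the form \eqref{eq:gauss} with $D=\operatorname{diag}(H_1/W,-H_2/H_1,W/H_2)$. Proposition~\ref{prop:lift} applies. We obtain $\e^{2U}=W/\sqrt{H_1H_2}$ and the stated dilaton. The identities $\alpha=\mathcal G_{12}/\mathcal G_{11}$ and $\beta=-(\mathcal G^{-1})_{23}/(\mathcal G^{-1})_{33}$ give
\begin{equation}
 \chi_1=-\frac{2ks_1c_1R_2}{H_1},\qquad \psi_1=-\frac{2ks_1c_2u}{H_2},
\end{equation}
and the same expressions with $1\leftrightarrow2$.

\emph{Step 4: the one-forms.} Take
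\begin{equation}
 \omega=\frac{2kc_1c_2\,br(1-y^2)}W\dd\varphi,\qquad
 \mathcal A_1=\frac{2ks_1c_2\,bR_2(1-y^2)}W\dd\varphi ,
\end{equation}
and define $\mathcal A_2$ by $1\leftrightarrow2$. We use
\[
 \partial_y\frac{1-y^2}W=-\frac{2y\Delta}{W^2},\qquad
 \partial_r\frac rW=-\frac{r^2-u^2-\xi^2}{W^2},\qquad
 H_1+H_2=2(R_1R_2+u^2).
\]
The first two identities and Eq.~\eqref{eq:Theta} give $\dd\omega=\e^{-4U}\star_h\Theta$. With the third we find
\begin{equation}
 \dd\mathcal A_1+\chi_1\dd\omega
 =\frac{2ks_1c_2b}{WH_1}\big[(1-y^2)(2u^2-H_2)\,\dd r-2y\Delta R_2\,\dd y\big]\wedge\dd\varphi
 =\frac{H_2^2}{WH_1}\star_h\dd\psi_1 .
\end{equation}
Since $\e^{2U+\sqrt3\phi}=WH_1/H_2^2$, this is Eq.~\eqref{eq:dual} for the first field. The second follows by $1\leftrightarrow2$. Substitution into Eq.~\eqref{eq:stationary} yields Eqs.~\eqref{eq:metric} and \eqref{eq:fields}. Appendix~\ref{app:regular} proves regularity. \hfill$\square$

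\subsection{Relation to the known embeddings}

At $\delta_2=0$ the solution is the electric rotating KK black hole. At $\delta_1=\delta_2$ we have $H_1=H_2=R_1^2+b^2\cos^2\theta$, and it is the balanced Kerr--Newman embedding. At $b=0$ it is the static $A_2$ Toda black hole.

When both charges are nonzero and $|\delta_1|\ne|\delta_2|$, the dilaton varies and $Q_1Q_2+P_1P_2\ne0$. By Proposition~1 of Ref.~\cite{HC}, a constant-coefficient embedding of a seed with varying dilaton has one field proportional to the weighted dual of the other at these couplings. That forces $Q_1Q_2+P_1P_2=0$, so the new solution is not such an embedding.

Replacing $B$ by the real matrix $\ii CB/\mu$ in Eq.~\eqref{eq:G} gives a solution of Maison's real model, namely the Rasheed--Larsen dyon. The two families thus share a static geometry and differ in the direction in which rotation deforms $\mathcal G$.

\section{Rotating Toda thermodynamics}
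\label{sec:thermo}

\subsection{Complete horizon thermodynamic quantities}

The asymptotic expansion gives $P_i=0$ and
\begin{equation}
 M=\frac k2(c_1^2+c_2^2),\qquad J=kbc_1c_2,\qquad
 Q_i=\frac k2s_ic_i,\qquad \Sigma=\frac{\sqrt3k}2(s_1^2-s_2^2).
 \label{eq:charges}
\end{equation}
The horizons lie at $r_\pm=k\pm\ell$, where $\ell=\sqrt{k^2-b^2-\xi^2}$. From Appendix~\ref{app:regular},
\begin{equation}
 S_\pm=2\pi kc_1c_2r_\pm,\qquad T_\pm=\frac{\pm\ell}{4\pi kc_1c_2r_\pm},\qquad
 \Omega_\pm=\frac b{2kc_1c_2r_\pm}.
 \label{eq:horizon}
\end{equation}
On a horizon, $H_i=2kc_i^2r_\pm-b^2\sin^2\theta$. The angular dependence of $-(\partial_t+\Omega_\pm\partial_\varphi)\cdot A_i$ then cancels, leaving
\begin{equation}
 \Phi_{1\pm}=\tanh\delta_1\Big(1+\frac{ks_2^2}{r_\pm}\Big),\qquad
 \Phi_{2\pm}=\tanh\delta_2\Big(1+\frac{ks_1^2}{r_\pm}\Big).
\end{equation}

\subsection{First law, Smarr, and scalar shift}

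Let $r_h>0$ be either root of $\Delta$. Varying $\Delta(r_h)=0$ gives $(r_h-k)\dd r_h+b\,\dd b=r_h\dd k-\xi\,\dd\xi$. For $Q_1Q_2\ne0$ it follows that
\begin{align}
 T\dd S+\Omega\,\dd J&=\dd k+\frac k2\sum_i\tanh\delta_i\,\dd\delta_i-\frac{\xi^2}{2r_h}\dd\ln|Q_1Q_2|,\\
 \Phi_i\dd Q_i&=\frac{s_i^2}2\dd k+k\Big(s_ic_i-\frac12\tanh\delta_i\Big)\dd\delta_i+\frac{\xi^2}{2r_h}\dd\ln|Q_i| .
\end{align}
The sum of these terms is $\dd M$. The charge axes follow by continuity. Moreover,
\begin{equation}
 2TS+2\Omega J=k-\frac{\xi^2}{r_h},\qquad \Phi_iQ_i=\frac{ks_i^2}2+\frac{\xi^2}{2r_h},
\end{equation}
which gives both identities in Eq.~\eqref{eq:smarr}. At general $\phi_0$ the mass depends on $\e^{-a_i\phi_0/2}Q_i$, so $\partial M/\partial\phi_0=-\frac12\sum_ia_i\Phi_iQ_i=-\Sigma/2$. Equations~\eqref{eq:firstlaw} and \eqref{eq:smarr} therefore hold on both horizons.

\subsection{Single-valued mass function and extremal boundary}

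Put $L=S_+/2\pi$ and $A=16Q_1^2Q_2^2$.

\begin{proposition}[Mass function]
\label{prop:mass}
The data $(L,J,Q_1,Q_2)$ belong to a black hole of Proposition~\ref{prop:solution} if and only if $L>0$ and $L^2\ge J^2+A$. That black hole is unique, and
\begin{equation}
 M=\frac k2+\frac14\sum_i\sqrt{k^2+16Q_i^2},
 \label{eq:mass}
\end{equation}
where $k$ is the only positive root of
\begin{equation}
 k\prod_i\Big(k+\sqrt{k^2+16Q_i^2}\Big)^{1/2}=L+\frac{J^2+A}L .
 \label{eq:kroot}
\end{equation}
\end{proposition}

\noindent\textit{Proof.}
Equation~\eqref{eq:charges} gives $2kc_i^2=k+\sqrt{k^2+16Q_i^2}$, and hence Eq.~\eqref{eq:mass}. The quantities $L_\pm=kc_1c_2r_\pm$ obey
\begin{equation}
 L_++L_-=2k^2c_1c_2,\qquad L_+L_-=J^2+A .
 \label{eq:Lpm}
\end{equation}
Eliminating $L_-$ gives Eq.~\eqref{eq:kroot}, and $L_+\ge L_-$ gives the inequality.

Conversely, the left side of Eq.~\eqref{eq:kroot} increases strictly from $0$ to $\infty$ with $k$, so the root exists and is unique. It fixes $\sinh2\delta_i=4Q_i/k$ and $b=J/(kc_1c_2)$. The real numbers $L/(kc_1c_2)$ and $(J^2+A)/(Lkc_1c_2)$ then have sum $2k$ and product $b^2+\xi^2$. They are the roots of $\Delta$, and the inequality makes the first one the larger. \hfill$\square$

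The extremal boundary is a single branch,
\begin{equation}
 S_{\rm ext}=2\pi\sqrt{J^2+16Q_1^2Q_2^2}.
\end{equation}
For $Q_1Q_2\ne0$ its area is positive at every spin. It passes through the static extremal state $b=0$, $|s_1s_2|=1$, where $M=(|Q_1|^{2/3}+|Q_2|^{2/3})^{3/2}$. The Rasheed--Larsen family, by contrast, has fast and slow extremal branches separated by a state of zero area.

\subsection{Charge surface and electromagnetic work}

Let $G_i=\e^{a_i\phi}\star F_i$. The constant rotation
\begin{equation}
 F_1\to F_1\cos\vartheta+G_2\sin\vartheta,\qquad F_2\to F_2\cos\vartheta+G_1\sin\vartheta
\end{equation}
is the duality used in Ref.~\cite{HC}. It acts orthogonally on $(F_1,G_2)$, which have the same dilaton weight, and so preserves all field equations. Applied to the electric solution with charges $(\mathsf q_1,\mathsf q_2)$, it gives
\begin{equation}
 \begin{pmatrix}Q_1&P_2\\Q_2&P_1\end{pmatrix}
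 =\begin{pmatrix}\mathsf q_1\\ \mathsf q_2\end{pmatrix}\begin{pmatrix}\cos\vartheta&\sin\vartheta\end{pmatrix}.
\end{equation}
Every real $2\times2$ matrix of zero determinant has this form. The family therefore covers the whole cone
\begin{equation}
 Q_1P_1-Q_2P_2=0 .
 \label{eq:newcone}
\end{equation}
The magnetic potentials of the electric solution vanish by equatorial reflection, and the potentials rotate like the charges. The total work is unchanged and has no $\dd\vartheta$ term. Proposition~\ref{prop:mass} holds on the cone, at any $\phi_0$, with $Q_1^2$ and $Q_2^2$ replaced by $\e^{-\sqrt3\phi_0}(Q_1^2+P_2^2)$ and $\e^{\sqrt3\phi_0}(Q_2^2+P_1^2)$. In particular $A=16(Q_1Q_2+P_1P_2)^2$.

\section{Outer- and inner-horizon relations}
\label{sec:two}

The two horizons are distinct and regular exactly when $0<J^2+A<L^2$. From the asymptotic data \eqref{eq:charges} alone,
\begin{equation}
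 \mu_{\rm LR}^2=k^2(c_1^2+c_2^2-c_1^2c_2^2)=k^2-\xi^2 .
\end{equation}
From the horizon data \eqref{eq:horizon},
\begin{equation}
 2T_\pm S_\pm=\pm\ell,\qquad S_\pm\Omega_\pm/\pi=b .
\end{equation}
Since $\ell^2+b^2=k^2-\xi^2$, Eq.~\eqref{eq:relation} holds on both horizons. On the outer horizon it holds throughout the domain of Proposition~\ref{prop:mass}. We also have
\begin{equation}
 T_-S_-=-T_+S_+,\qquad \Omega_-S_-=\Omega_+S_+,\qquad S_+S_-=4\pi^2(J^2+A).
\end{equation}
The two horizons always rotate in the same sense. The sign reversal that occurs at $J^2=A$ in the Rasheed--Larsen family is absent.

\section{Arbitrary couplings and charges}
\label{sec:general}

\subsection{Expansion about Kerr}

We now let $a_1$, $a_2$, and all four charges be arbitrary. The statements below concern the expansion in powers of $z_i$ about a nonextremal Kerr black hole. They apply to any regular family that reduces to Kerr at zero charge and depends smoothly on its parameters. We do not prove that the expansion converges.

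Replace $(S,J)$ by
\begin{equation}
 m^2=\frac{L^2+J^2}{2L},\qquad \tau=\frac JL,\qquad |\tau|<1,
\end{equation}
where $L=S/2\pi$. Thus $m$ is the Kerr mass at the given entropy and spin. By scaling,
\begin{equation}
 M=m+\sum_{n\ge1}m^{1-2n}g_n(\tau;z),\qquad \mathcal D=\sum_{n\ge1}m^{2-2n}\mathcal D_n(\tau;z),
\end{equation}
with $g_n$ and $\mathcal D_n$ of degree $2n$ in the charges and even in $\tau$. The first law gives
\[
 2TS=\frac{1-\tau^2}{1+\tau^2}\,mM_m-2\tau M_\tau,\qquad
 \frac{S\Omega}\pi=\frac{2\tau}{1+\tau^2}\,mM_m+2M_\tau,\qquad \Sigma=\mathsf DM,
\]
where subscripts denote derivatives and $\mathsf D=-2\partial_{\phi_0}$. This operator acts as $\mathsf Dz_i=a_i\bar z_i$, so $\mathsf DX=2Z_R$ and $\mathsf DZ=2(Y+3X)$. Therefore
\begin{equation}
 \mathcal D=M^2+(\mathsf DM)^2-X-(mM_m+2\tau M_\tau)^2-4M_\tau^2 .
 \label{eq:HJ}
\end{equation}

The charge dependence of $g_n$ is strongly restricted. At each order one solves the Maxwell, scalar, or linearized Einstein equation on Kerr. Regular stationary axisymmetric solutions are fixed by their sources and by $(S,J,z_i,\phi_0)$ \cite{Carter}.

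In a given metric and dilaton, $F_i$ is real-linear in $z_i$ and depends on its coupling only through $a_i\phi$. Its stress tensor and scalar source are quadratic in $z_i$ and invariant under $(a_i,z_i)\to(-a_i,\ii z_i)$. Charges and couplings thus enter only through the moments $\sum_ia_i^j|z_i|^2$ with $j$ even and $\sum_ia_i^jz_i^2$ with $j$ odd. The $j$th moment is accompanied by $j$ factors of $\phi$ in the stress tensor and by $j-1$ factors in the scalar source.

Iteration now shows that $\phi$ contains $Z$ at second order and $XZ$, $YZ$ at fourth order. Here $Z$ stands for either real component. The metric contains $X$ at second order, $X^2$ and $ZZ$ at fourth order, and $X^3$, $XZZ$, $YZZ$ at sixth order. The mass is even in $Z_R$ and $Z_I$ separately, because $(\phi,a_i)\to-(\phi,a_i)$ reverses $Z$ and equatorial reflection conjugates it.

At $Z=0$ the scalar source cancels, and the solution is Kerr--Newman \cite{HC}, with $M^2=(m+X/4m)^2+\tau^2X^2/16m^2$. Consequently
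\begin{equation}
 g_1=\frac X4,\qquad g_2=\frac{\tau^2X^2}{32}+\sum_{j=R,I}p_jZ_j^2,\qquad
 g_3=-\frac{\tau^2X^3}{128}+\sum_{j=R,I}(e_jX+d_jY)Z_j^2 .
 \label{eq:structure}
\end{equation}
The six functions $p_j,e_j,d_j$ of $\tau$ are the same for all couplings. They can therefore be computed at the KK coupling.

\subsection{Mass and defect through sixth order}

Define
\begin{align}
 K(\tau)&=\frac{3(1+\tau^2)^2}{8\tau^3}\big[(1+\tau^2)^2\arctan\tau-\tau(1-\tau^2)\big]=1+\frac{11}5\tau^2+\cdots,
 \label{eq:K}\\
 f(\tau)&=\frac{(1+\tau^2)^2}{192\tau^3}\big[\tau(3+\tau^2)-(1+\tau^2)(3-\tau^2)\arctan\tau\big]=\frac{\tau^2}{180}+\cdots .
\end{align}

\begin{proposition}[All couplings and spins]
\label{prop:six}
For arbitrary couplings and charges, $g_1=X/4$ and
\begin{align}
 g_2&=\frac1{96}\big[3\tau^2X^2-(3+\tau^2)Z_R^2-2\tau^2Z_I^2\big],
 \label{eq:g2}\\
 g_3&=\frac X{384}\big[-3\tau^2X^2+(11+\tau^2)Z_R^2+2\tau^2Z_I^2\big]
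 +\frac Y{576}\big[(K+5+3\tau^2)Z_R^2+(K-1-3\tau^2)Z_I^2\big].
 \label{eq:g3}
\end{align}
The defect is
\begin{equation}
 \mathcal D=\frac{f(\tau)}{m^4}\,\Big|\sum_ia_iz_i^2\Big|^2\sum_i(3-a_i^2)|z_i|^2+O(z^8),
 \label{eq:defect}
\end{equation}
and $f(\tau)>0$ for $0<|\tau|<1$.
\end{proposition}

\noindent\textit{Proof.}
We use the standard first-order formula for a parameter of the Lagrangian \cite{RS}. At fixed $S$, $J$, and charges, the change in $M$ is minus the change in the Lagrangian, evaluated on the unperturbed solution and integrated over an exterior time slice. A rescaling $a_i\to\lambda a_i$ can be absorbed into $\phi$, after which it only multiplies the scalar kinetic term by $\lambda^{-2}$. Hence
\begin{equation}
 \frac12\sum_ia_i\frac{\partial M}{\partial a_i}=-\mathcal E,\qquad
 \mathcal E=\frac1{32\pi}\int\dd^3x\sqrt{-g}\,(\partial\phi)^2 .
 \label{eq:HF}
\end{equation}
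Apply this to the Rasheed--Larsen solution, which has $Y=0$ and an arbitrary phase of $Z$. By Eq.~\eqref{eq:structure}, the left side is $\sum_j[p_j/m^3+(e_j+3d_j)X/m^5]Z_j^2+O(z^8)$. Appendix~\ref{app:integrals} evaluates $\mathcal E$ and gives
\begin{equation}
 p_R=-\frac{3+\tau^2}{96},\qquad p_I=-\frac{\tau^2}{48},\qquad
 e_R+3d_R=\frac{21+7\tau^2+2K}{384},\qquad e_I+3d_I=\frac{K-1-2\tau^2}{192}.
 \label{eq:HFresult}
\end{equation}
This proves Eq.~\eqref{eq:g2}. Expanding Eq.~\eqref{eq:HJ}, we find $\mathcal D_1=4g_1-X=0$, $\mathcal D_2=4(2g_2-\tau g_2')+Z_R^2/4=0$, and
\begin{align}
 \mathcal D_3&=4(3g_3-\tau g_3')+X(\tau g_2'-g_2)+Z_R\,\mathsf Dg_2\notag\\
 &=4(3g_3-\tau g_3')+\frac X{96}\big[3\tau^2X^2-(33+\tau^2)Z_R^2-2\tau^2Z_I^2\big]-\frac{3+\tau^2}{24}YZ_R^2 .
 \label{eq:D3}
\end{align}
A prime denotes $\partial_\tau$. The Rasheed--Larsen solution has $\mathcal D=0$ \cite{CC,HC}, so
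\[
 3e_R-\tau e_R'=\frac{33+\tau^2}{384},\qquad 3e_I-\tau e_I'=\frac{\tau^2}{192}.
\]
The homogeneous solution $\tau^3$ is excluded because $e_j$ is smooth and even. Thus $e_R=(11+\tau^2)/384$ and $e_I=\tau^2/192$. Equation~\eqref{eq:HFresult} then determines $d_j$ and proves Eq.~\eqref{eq:g3}.

On substitution into Eq.~\eqref{eq:D3}, the coefficients of $YZ_R^2$ and $YZ_I^2$ both equal $(3K-\tau K'-3-3\tau^2)/144=-f$. This is Eq.~\eqref{eq:defect}. Finally,
\[
 \frac{\dd}{\dd\tau}\Big[\frac{\tau(3+\tau^2)}{(1+\tau^2)(3-\tau^2)}-\arctan\tau\Big]
 =\frac{16\tau^4}{(1+\tau^2)^2(3-\tau^2)^2}.
\]
The bracket vanishes at $\tau=0$, so it has the sign of $\tau$, and $f>0$. \hfill$\square$

As a check, take one electric field with coupling $a$ and set $\tau=0$. Then $g_2=-a^2z^4/32$ and $g_3=a^2(4a^2-1)z^6/384$. This is the expansion of the static dilaton black hole \cite{GM}.

\subsection{The Kaluza--Klein coupling at eighth order}

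Equation~\eqref{eq:defect} gives no restriction when $a_1^2=a_2^2=3$. The new solution makes the next order accessible.

\begin{proposition}[Eighth-order defect]
\label{prop:eight}
If $a_1^2=a_2^2=3$, then
\begin{equation}
 \mathcal D=-\Big[\frac{\tau^2}{2160}+O(\tau^4)\Big]\frac{Z_I^2\,(3X^2-|Z|^2)}{m^6}+O(z^{10}).
 \label{eq:defect8}
\end{equation}
\end{proposition}

\noindent\textit{Proof.}
By dualization we may take $a_1=-a_2=\sqrt3$. All moments are now multiples of $X$ or $Z$, so $\mathcal D_4$ is a quadratic form in $X^2$, $Z_R^2$, and $Z_I^2$. By Eq.~\eqref{eq:cones}, it vanishes on the Rasheed--Larsen cone $|Z|^2=3X^2$. By Sec.~\ref{sec:two}, it also vanishes on the cone $Z_I=0$. Hence $\mathcal D_4=c(\tau)Z_I^2(3X^2-|Z|^2)$, and $-c$ is the coefficient of $Z_I^4$.

To find it, set $Z_R=0$. Then $\mathsf DM=0$ and $2g_2=\tau g_2'$, and Eq.~\eqref{eq:HJ} gives
\[
 \mathcal D_4=4(4g_4-\tau g_4')+X(\tau g_3'-2g_3)-4(g_2')^2 .
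\]
Appendix~\ref{app:slow} shows that the coefficient of $Z_I^4$ in $g_4$ is $\tau^2/1080+O(\tau^4)$. With Eq.~\eqref{eq:g2}, we obtain $-c=\tau^2/135-\tau^2/144+O(\tau^4)=\tau^2/2160+O(\tau^4)$. \hfill$\square$

\subsection{Classification of the allowed charge directions}

We say that the relation holds along $z\ne0$ if $\mathcal D=0$ at the charges $\epsilon z$ for all sufficiently small $\epsilon$ and $\tau$.

\begin{proposition}[Range of validity]
\label{prop:class}
If $(a_1^2-3)(a_2^2-3)\ge0$, the relation holds along $z$ if and only if one of the following is true:
\begin{enumerate}
\item[(a)] $Z=0$ (Kerr--Newman);
\item[(b)] every charged field has $a_i^2=3$, and $|Z|^2=3X^2$ (Rasheed--Larsen);
\item[(c)] every charged field has $a_i^2=3$, and $Z_I=0$ (rotating Toda).
\end{enumerate}
If $(a_1^2-3)(a_2^2-3)<0$, the same statement holds for all $z$ with $Y\ne0$.
\end{proposition}

\noindent\textit{Proof.}
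In each listed case the named exact solution realizes the charges, after dualization if necessary, and has $\mathcal D=0$. Conversely, suppose that the relation holds and $Z\ne0$. Proposition~\ref{prop:six} gives $Y=0$, which settles the last statement. If the numbers $a_i^2-3$ do not have opposite signs, both terms of $Y$ vanish, so every charged field has $a_i^2=3$. With one charged field, (b) is automatic. With two, Proposition~\ref{prop:eight} gives (b) or (c). \hfill$\square$

Two consequences hold with no restriction on the couplings. For electric charges, $Y$ and $Z$ are linear forms in $(Q_1^2,Q_2^2)$, and $YZ^2$ vanishes identically only if one of them does. The relation therefore holds for two arbitrary electric charges exactly when
\begin{equation}
 a_1=a_2=0\qquad\text{or}\qquad a_1^2=a_2^2=3 .
\end{equation}
Reference~\cite{HC} covers the cases with $a_1=a_2$, and Proposition~\ref{prop:solution} supplies the remaining one. By Eq.~\eqref{eq:defect8}, the relation holds for four arbitrary charges only when $a_1=a_2=0$.

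\section{Conclusions}

We have found an exact rotating EMMD black hole beyond the one-field embeddings. It carries two independent electric charges at $a_1=-a_2=\sqrt3$, and duality extends it to the cone $Q_1P_1=Q_2P_2$. Its mass is a single-valued function on the domain $S\ge2\pi\sqrt{J^2+A}$, $S>0$. The first law, Smarr relation, scalar-shift identity, and quadratic relation hold on each regular horizon. These results involve no approximation.

The quadratic relation is not a general law of rotating EMMD black holes. It holds through fourth order in the charges for all couplings, and its first violation is given by Eq.~\eqref{eq:defect} at every nonextremal spin. Imposing it as a master equation, in the manner of the static method \cite{YLL,WL}, would give an incorrect mass at generic couplings.

The classification has one gap. When $a_1^2-3$ and $a_2^2-3$ have opposite signs, we have not decided the directions with $Y=0$ and $Z\ne0$. At fixed nonzero conserved charges, $Y$ is then a nonzero sum of exponentials in $\phi_0$, so this case arises at only finitely many boundary values. A closed-form solution with four independent charges at the KK coupling also remains unknown.

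\appendix

\section{Horizon regularity}
\label{app:regular}

Let $\varrho=2kc_1c_2r$. Equation~\eqref{eq:functions} gives
\[
 H_i=r^2+b^2\cos^2\theta+2ks_i^2r+\xi^2,\qquad H_1H_2=W(W+4Mr)+\varrho^2 .
\]
Thus $H_i>0$ and the dilaton is smooth for all $r>0$. The poles at $W=0$ cancel in the metric:
\begin{equation}
 g_{tt}=-\frac W{\sqrt{H_1H_2}},\qquad g_{t\varphi}=-\frac{b\varrho\sin^2\theta}{\sqrt{H_1H_2}},\qquad
 g_{\varphi\varphi}=\frac{\Delta(W+4Mr)+\varrho^2}{\sqrt{H_1H_2}}\sin^2\theta .
 \label{eq:components}
\end{equation}
In the ingoing coordinates $\dd v=\dd t+\varrho\,\dd r/\Delta$ and $\dd\tilde\varphi=\dd\varphi+b\,\dd r/\Delta$, the inverse metric is
\begin{equation}
 \sqrt{H_1H_2}\,g^{-1}=\Delta\,\partial_r^2+2\,\partial_r(\varrho\,\partial_v+b\,\partial_{\tilde\varphi})
 -(W+4Mr)\,\partial_v^2+\partial_\theta^2+\frac{\partial_{\tilde\varphi}^2}{\sin^2\theta},
\end{equation}
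where products are symmetric tensor products. Also $\sqrt{-g}=\sqrt{H_1H_2}\sin\theta$. The last two terms form the round inverse metric on $S^2$. The metric is therefore smooth and nondegenerate for $r>0$, including the axes and simple or double roots of $\Delta$.

In these coordinates $A_1$ acquires the radial term $2ks_1c_2R_2(\Delta^{-1}-H_1^{-1})\,\dd r$. Its singular part depends only on $r$ and is pure gauge. The same holds for $A_2$. Since $W+4Mr>0$, we have $g_{\varphi\varphi}>0$ off the axis and $g^{tt}<0$ outside the outer horizon. The exterior has no closed causal curves.

At a positive root of $\Delta$, Eq.~\eqref{eq:components} gives the area element $\varrho\sin\theta$ and the angular velocity $-g_{t\varphi}/g_{\varphi\varphi}=b/\varrho$. On the axis, $-g_{tt}=g^{rr}=\Delta/\sqrt{H_1H_2}$, so the signed surface gravity is $\Delta'/2\varrho$. This proves Eq.~\eqref{eq:horizon}.

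\section{Scalar energy of the Rasheed--Larsen solution}
\label{app:integrals}

We use Eqs.~(32)--(44) of Ref.~\cite{Larsen}, in units where the seed mass parameter $\mu=\mu_{\rm LR}$ is one. Write Larsen's two auxiliary parameters as $2(1+\epsilon_1)$ and $2(1+\epsilon_2)$, and the complex charge as $z=q_1+\ii q_2$ with $q_j\ge0$. Then $q_j^2=\epsilon_j(1+\epsilon_j)(2+\epsilon_j)/(2+\epsilon_1+\epsilon_2)$. The dilaton is $\phi=\frac{\sqrt3}2\ln(h_1/h_2)$, with
\[
 h_j=r^2+b^2y^2+2\epsilon_jr+\frac{2(1+\epsilon_j)}{2+\epsilon_1+\epsilon_2}
 \Big[\epsilon_1\epsilon_2-(-1)^jby\sqrt{\epsilon_1\epsilon_2(2+\epsilon_1)(2+\epsilon_2)}\Big].
\]
Inversion gives $\epsilon_1=q_1^2(1-q_1^2+q_2^2/2)+O(z^6)$, and likewise for $\epsilon_2$. Hence
\[
 h_1-h_2=2(q_1^2-q_2^2)(1-X)r+4q_1q_2by+O(z^6),\qquad
 h_1+h_2=2(r^2+b^2y^2+Xr)+O(z^4).
\]
With $w=w_R+\ii w_I=(r-\ii by)^{-1}$, this gives
\begin{equation}
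 \phi=Z_R\big[(1-X)w_R-Xw_R^2\big]+Z_I\big[w_I-Xw_Rw_I\big]+O(z^6).
 \label{eq:phi4}
\end{equation}
From $M=m+X/4m+O(z^4)$ and $b=S\Omega/\pi$ we have
\begin{equation}
 \mu=m-\frac X{4m}+O(z^4),\qquad \frac b\mu=\frac{2\tau}{1+\tau^2}+O(z^4).
 \label{eq:mum}
\end{equation}
To the required accuracy, therefore, $r_+=2/(1+\tau^2)$ and $b=\tau r_+$.

The scalar energy is $\mathcal E=\frac18\langle\phi,\phi\rangle$, with the bilinear form
\[
 \langle F,G\rangle=\frac12\int_{r_+}^\infty\!\dd r\int_{-1}^1\!\dd y\,\big[\Delta F_rG_r+(1-y^2)F_yG_y\big],\qquad \Delta=r^2-2r+b^2 .
\]
Direct differentiation gives $\partial_r(\Delta w_r)+\partial_y[(1-y^2)w_y]=-2w^3/\bar w$. For decaying $G$, integration by parts then yields $\langle w,G\rangle=\int\dd r\,\dd y\,w^3G/\bar w$. The elementary integrals are
\begin{equation}
 \langle w,w\rangle=\frac{3-\tau^2}{12},\quad
 \langle w,\bar w\rangle=\frac{1+\tau^2}4,\quad
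 \langle w,w^2\rangle=\frac{1-\tau^2}{12},\quad
 \langle w,w\bar w\rangle=\frac{1+\tau^2}{12},\quad
 \langle w,\bar w^2\rangle=\frac K{12}.
\end{equation}
The first four reduce to powers of $w$ through $1/\bar w=2r-1/w$. The last is the integral of $(r^2-b^2y^2)/(r^2+b^2y^2)^3$ and produces the arctangent in Eq.~\eqref{eq:K}. Taking real and imaginary parts,
\begin{equation}
 \langle w_R,w_R\rangle=\frac{3+\tau^2}{12},\quad
 \langle w_I,w_I\rangle=\frac{\tau^2}6,\quad
 \langle w_R,w_R^2\rangle=\frac{K+3+\tau^2}{48},\quad
 \langle w_I,w_Rw_I\rangle=\frac{K-1+\tau^2}{48}.
\end{equation}
Terms proportional to $Z_RZ_I$ are odd in $y$ and vanish. Restoring units multiplies the leading term by $\mu^{-3}=m^{-3}(1+3X/4m^2+\cdots)$. Equation~\eqref{eq:phi4} then gives
\begin{equation}
 \mathcal E=\frac{(3+\tau^2)Z_R^2+2\tau^2Z_I^2}{96m^3}
 -\frac X{384m^5}\big[(21+7\tau^2+2K)Z_R^2+2(K-1-2\tau^2)Z_I^2\big]+O(z^8).
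\end{equation}
Inserting this into Eq.~\eqref{eq:HF} proves Eq.~\eqref{eq:HFresult}.

\section{Slow rotation at the Kaluza--Klein coupling}
\label{app:slow}

Take $a_i^2=3$ and $Z_R=0$. The static black hole is then Reissner--Nordstr\"om, with $\phi=0$, charge $q=\sqrt X$, and $\Delta=r^2-2Mr+q^2$. Its mass is independent of $Z_I$.

Reduce along $\partial_\varphi$ instead of $\partial_t$, as in Ref.~\cite{Yazadjiev}. This replaces $\e^{2U}$ by $-\Lambda=-g_{\varphi\varphi}$ in Eq.~\eqref{eq:L3}. Let $\re\zeta_i$ and $\im\zeta_i$ be $-1/2$ times the azimuthal potentials of $\e^{a_i\phi}\star F_i$ and $F_i$. The field equations follow from
\begin{equation}
 \frac14\int\dd r\,\dd y\Big\{\frac{|\dd\Lambda|^2}{4\Lambda^2}+\frac{|\dd\phi|^2}4+\frac{|\varpi|^2}{\Lambda^2}
 +\frac1\Lambda\sum_i\big(\e^{-a_i\phi}|\dd\re\zeta_i|^2+\e^{a_i\phi}|\dd\im\zeta_i|^2\big)\Big\}.
 \label{eq:axial}
\end{equation}
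Here $|\dd F|^2=\Delta F_r^2+(1-y^2)F_y^2$, and $\varpi=\dd\tilde\nu+\sum_i\im(\bar\zeta_i\dd\zeta_i)$ is the twist form. The background has $\Lambda=r^2(1-y^2)$, $\zeta_i=z_iy$, and $\varpi=0$.

Regard $\mathbb C^2$ as a real Euclidean space. The vector $(a_i\bar z_i)$ has length $\sqrt3q$ and is orthogonal to $z$, because $Z_R=0$. Write it as $\sqrt3q(n_1\sin\kappa+n_2\cos\kappa)$, where $n_1=\ii z/q$ and $n_2$ is a unit vector orthogonal to $z$ and $n_1$. Then $Z_I^2=3q^4\sin^2\kappa$. To first order in $J$, set
\[
 \zeta=zy+(f_1n_1+f_2n_2)(1-y^2),\qquad \phi=2f_3y,\qquad
 \tilde\nu=J(3y-y^3)-qf_1y(1-y^2),
\]
with radial functions $f_j$ that are regular at the horizon and decay at infinity. This ansatz does not source $\Lambda$ or the remaining components of $\zeta$. It gives $\varpi=(3J-2qf_1)(1-y^2)\dd y$. The quadratic part of Eq.~\eqref{eq:axial} is
\begin{align}
 E=\frac13\int_{r_+}^\infty\dd r\Big\{&\frac{(3J-2qf_1)^2}{r^4}+\frac\Delta{r^2}(f_1'^2+f_2'^2)+\frac\Delta2f_3'^2+f_3^2\notag\\
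 &+\frac{2f_1^2+2f_2^2+3q^2f_3^2+4\sqrt3\,qf_3(f_1\sin\kappa+f_2\cos\kappa)}{r^2}\Big\},
\end{align}
where primes now denote $\partial_r$. The frame-dragging rate obeys $r^4\Omega'(r)=-2(3J-2qf_1)$. At the extremum, $\partial E/\partial J$ therefore equals the horizon angular velocity. By the first law, $E$ is the $J^2$ term of the mass at fixed entropy and charges.

First omit the term $4q^2f_1^2/r^4$. Rotating $(f_1,f_2)$ through $\kappa$ then splits the problem into two $\kappa$-independent problems, with sources proportional to $\sin\kappa$ and $\cos\kappa$. The extremal value is affine in $\sin^2\kappa$ and has no $\sin^4\kappa$ term. The solution has the form $f_1=f^{(0)}+f^{(1)}\sin^2\kappa$.

To find the leading terms in $q$, set $m=1$ and use the Schwarzschild background, $\Delta=r(r-2)$. The equations are
\[
 -\Big(\frac\Delta{r^2}f_1'\Big)'+\frac{2f_1}{r^2}=\frac{6qJ}{r^4}-\frac{2\sqrt3\,q\sin\kappa}{r^2}f_3,\qquad
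 -(\Delta f_3')'+2f_3=-\frac{4\sqrt3\,q\sin\kappa}{r^2}f_1 .
\]
The first operator sends $r^{-1}$ to $6r^{-4}$, and the second sends $r^{-2}$ to $8r^{-3}$. Solving successively,
\[
 f^{(0)}=\frac{qJ}r,\qquad f_3=-\frac{\sqrt3\,q^2J\sin\kappa}{2r^2},\qquad f^{(1)}=\frac{q^3J}{2r}.
\]

Now restore the omitted term as a perturbation. Each insertion of it costs a factor $q^2$, as does each factor of $\sin^2\kappa$. Only its first-order contribution can therefore produce $q^8\sin^4\kappa$. That contribution is
\[
 \frac43q^2\sin^4\kappa\int_2^\infty\frac{(f^{(1)})^2}{r^4}\dd r
 =\frac{q^8J^2\sin^4\kappa}{480}=\frac{\tau^2Z_I^4}{1080},
\]
where $J=2\tau+O(\tau^3)$. Changing variables from $S$ to $m$ affects only the static mass at this order, and that mass does not contain $Z_I$. This is the coefficient used in Proposition~\ref{prop:eight}.

\end{document}
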